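# Exact critical behavior of the programmable time-crystal lattice gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** A time crystal is a many-body phase that oscillates because it has spontaneously broken time-translation symmetry. The time-crystal lattice gas, a driven exclusion process coupled to an $m$th-order packing field, enters such a phase through a transition whose exponents have so far been inferred from Monte Carlo data. Here we solve the critical region of the microscopic model for every density, driving field and packing order. We prove that the rescaled order parameter converges, on the time scale $L^{5/2}$, to a stochastic Stuart–Landau oscillator with explicit coefficients. Its steady-state law converges, with all moments, to a quartic distribution. This establishes the finite-size scaling exponents $\beta=1/2$, $\gamma=1$, $\nu=2$, gives the scaling functions and their amplitudes in closed form, and fixes the critical Binder cumulant at $1-\pi/6$. We also obtain the exact susceptibility throughout the homogeneous phase.

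## I. Introduction

Time crystals break time-translation symmetry spontaneously, and so sustain periodic motion with long-range order in time [1,2]. Driven diffusive fluids offer a classical route to them. Hurtado-Gutiérrez, Carollo, Pérez-Espigares and Hurtado [3] showed that a packing field, which pulls particles towards their instantaneous center of mass, makes an exclusion process form a rotating condensate. The resulting model is the time-crystal lattice gas (TCLG). Packing fields of order $m$ produce $m$ condensates, with a threshold $\lambda_c$ predicted by linear stability [4]. The mechanism has since been carried over to energy transport [5].

The critical behavior of the TCLG was studied by Hurtado-Gutiérrez, Pérez-Espigares and Hurtado [6]. They simulated $m=1,2,3$ at density $1/3$ and found that their data collapse best with $\beta=1/2$, $\gamma=1$ and $\nu=2$. The scaling functions were obtained only numerically, and the critical slowing down was not determined. An exact treatment faces the difficulty that the driven steady state is irreversible and unknown.

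Related results exist for other models. Quartic critical fluctuations are classical in mean-field systems [7], and have been studied at mean-field Hopf bifurcations [8]. For the ABC model, Gerschenfeld and Derrida [9] reduced fluctuating hydrodynamics to a Langevin equation for one complex amplitude. The closest rigorous works concern exclusion processes with spin flips. Dagallier and Landim [10] derived their critical dynamics, and Cardoso, Landim and Tsunoda [11] proved weak convergence of the steady-state magnetization for small flip rates.

In this work we derive the critical behavior of the TCLG from its master equation, with no local-equilibrium ansatz and no restriction on the drive. We use entropy production [12] and microscopic integration by parts [13], and we pass from dynamics to statics as in [11]. The main new ingredient is a sharp lower bound on the Fisher information, which holds for arbitrary states and retains a quartic remainder at threshold.

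Section II defines the model and states the results. Section III establishes the entropy bounds, and Sec. IV uses them to prove the limit theorems. Section V gives the scaling functions and relates them to the observations of [6].

## II. The time-crystal lattice gas and its critical window

We consider $N$ particles on a ring of $L$ sites, with occupations $n_k\in\{0,1\}$ and density $\rho=N/L\in(0,1)$. Let

$$q=2\pi m,\qquad \sigma=\rho(1-\rho),\qquad \sigma'=1-2\rho,\qquad e_k=e^{iqk/L},\qquad u_k=n_k-\rho .$$

Square brackets denote the spatial average, $[F]=L^{-1}\sum_kF_k$. The packing order parameter is $z_m=a/\rho$, where $a=[eu]$.

A particle at $k$ hops to an empty neighbor $k\pm1$ at rate $\frac12e^{\pm E_k/L}$, where

$$E_k=\epsilon+\lambda\,\mathrm{Im}(z_me_k^*)=\epsilon+\kappa W_k,\qquad W_k=\frac q\sigma\,\mathrm{Im}(ae_k^*). \tag{1}$$

Here $\kappa=\lambda/\lambda_c$ and $\lambda_c=q/(1-\rho)$.

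Let $\nabla_kF$ be the change in $F(\mathbf n)$ when $n_k$ and $n_{k+1}$ are exchanged, and let $d_k=n_k-n_{k+1}$. In diffusive time $t$, which is microscopic time divided by $L^2$, the generator is

$$\mathcal LF=\frac{L^2}{2}\sum_k\Big(1+\frac{d_kE_k}{L}+\frac{\delta_k}{L^2}\Big)\nabla_kF. \tag{2}$$

We allow any uniformly bounded, translation-covariant $\delta_k(\mathbf n)$. This also covers the normalized hopping probabilities simulated in [6].

We take $L\to\infty$ at fixed $\rho$, $m$ and $\epsilon$. Positive constants $C,c$ are independent of $L$ and of the configuration, and are locally uniform in the parameters. The critical window is

$$\lambda=\lambda_c\,(1+\zeta L^{-1/2}),\qquad \zeta\in\mathbb R. \tag{3}$$

Define

$$h=\Big(\frac{1-2\sigma}{4\sigma}+\frac{2\sigma\epsilon^2}{q^2}\Big)^{1/2},\quad z_0=\Big(\frac{1-\rho}{\rho h}\Big)^{1/2},\quad \alpha=\frac{\sigma'\epsilon}{2qh^2},\quad \omega=q\sigma'\epsilon,\quad x=\frac\zeta h, \tag{4}$$

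and the order parameter in a rotating frame,

$$Y^L_s=\frac{L^{1/4}}{z_0}\,e^{-i\omega t}z_m(t),\qquad t=\frac{s\sqrt L}{q^2h}. \tag{5}$$

**Theorem 1 (critical dynamics).** Assume (3). Suppose that the initial law has relative entropy $O(\sqrt L)$ with respect to the uniform $N$-particle measure, and that $Y_0^L$ converges in law. Then the finite-dimensional distributions of $Y^L$ converge to those of

$$dY=\Big(\frac x2-(1+i\alpha)|Y|^2\Big)Y\,ds+dZ, \tag{6}$$

where $Z$ is a complex Brownian motion with $\langle|Z_s|^2\rangle=s$.

**Theorem 2 (critical steady state).** Assume (3). The steady state satisfies the hypotheses of Theorem 1, and $Y_0^L$ converges in law, with all moments, to the density on $\mathbb C$

$$P_x(Y)\propto\exp\big(x|Y|^2-|Y|^4\big). \tag{7}$$

**Theorem 3 (steady state outside the window).**

(i) Uniformly for $\kappa\ge0$ in a bounded set,

$$\langle|z_m|^4\rangle\le C\big((\kappa-1)_+^2+L^{-1}\big). \tag{8}$$

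(ii) For fixed $\kappa<1$, $\sqrt L\,z_m$ converges, with all moments, to a centered isotropic complex Gaussian with mean square $(1-\rho)/(\rho(1-\kappa))$.

## III. Entropy balance under a packing field

Let $\mathbb E_0$ be the average over the uniform $N$-particle measure. We describe a state by its density $f$ and write $\langle F\rangle=\mathbb E_0(fF)$. Its entropy and Fisher information are

$$S(f)=\mathbb E_0(f\ln f),\qquad I(f)=\frac L2\sum_k\mathbb E_0\big(\nabla_k\sqrt f\big)^2 .$$

The logarithmic Sobolev inequality for simple exclusion [14] states that, for every density $f$,

$$S(f)\le CL\,I(f). \tag{9}$$

We set $K=q^2/(2\sigma)$ and $\chi_k=d_k^2/2$. We write $F'_k=L(F_{k+1}-F_k)$ for the lattice derivative and $\hat F_r=[F_ke^{2\pi irk/L}]$ for Fourier coefficients. Put $\xi_k=\chi_k-\sigma$.

Under the Bernoulli measure of density $\rho$, both $\hat u_r$ and $\hat\xi_r$ are centered and change by $O(1/L)$ when one site is flipped. By McDiarmid's inequality, $e^{cL|\hat u_r|^2}$ and $e^{cL|\hat\xi_r|^2}$ have bounded means. The uniform measure is the Bernoulli measure conditioned on an event of probability at least $1/(L+1)$. The entropy inequality $\langle F\rangle\le S+\ln\mathbb E_0e^F$ therefore gives, uniformly in $r$,

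$$\langle|\hat u_r|^2+|\hat\xi_r|^2\rangle\le C(S+\ln L)/L. \tag{10}$$

### A. A sharp bound on the Fisher information

For a field $H_k(\mathbf n)$, let $\|H\|^2=\langle[|H|^2]\rangle$, and let $\nabla H$ be the field $k\mapsto\nabla_kH_k$.

**Lemma 1.** If $H$ is real and $\nabla H=0$, then

$$\mathcal J(H):=\langle[n'H-\chi H^2]\rangle\le I. \tag{11}$$

For any field $H$,

$$|\langle[n'H]\rangle|\le CI^{1/2}\|H\|+CL\|\nabla H\|. \tag{12}$$

*Proof.* Let $f^k$ be $f$ after the exchange across bond $k$. This exchange preserves $\mathbb E_0$ and reverses $d_k$. So if $\nabla H=0$,

$$\langle[n'H]\rangle=\frac12\sum_k\mathbb E_0\Big(d_kH_k\big(\sqrt f+\sqrt{f^k}\big)\nabla_k\sqrt f\Big)\le I+\frac1{8L}\sum_k\mathbb E_0\Big(d_k^2H_k^2\big(\sqrt f+\sqrt{f^k}\big)^2\Big).$$

The last term is at most $\langle[\chi H^2]\rangle$, which proves (11).

For a general real field, $\tilde H=H+\frac12\nabla H$ satisfies $\nabla\tilde H=0$. Optimizing (11) over multiples of $\tilde H$ gives $|\langle[n'\tilde H]\rangle|\le2I^{1/2}\|\tilde H\|$. Since $|n'|\le L$ and $I\le L^2$, (12) follows. For complex fields, treat the real and imaginary parts separately. ∎

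**Lemma 2.** There is a real field $G_k$, a smooth function of $(a,k/L)$ with $G=W+O(|a|^2)$, such that every state satisfies

$$I+\frac CL\ \ge\ \mathcal J(G)\ \ge\ K\langle|a|^2\rangle+c\langle|a|^4\rangle-\frac{C(1+I)}L. \tag{13}$$

*Proof.* Since $\nabla_ka=O(L^{-2})$, any such field has $\mathcal J(G)=\mathcal J(\tilde G)+O(1/L)$. The first inequality thus follows from (11). We prove the second in three steps.

*Step 1: a Mathieu ground state.* For $|z|\le1$, let $\Lambda(|z|)$ be the largest eigenvalue of $\partial_\theta^2+\mathrm{Re}(ze^{-i\theta})$ on $2\pi$-periodic functions. It is simple, and its positive eigenfunction $\psi_z$ depends smoothly on $z$. The function $\eta_z=\partial_\theta\ln\psi_z$ obeys

$$\partial_\theta\eta_z+\eta_z^2=\Lambda-\mathrm{Re}(ze^{-i\theta}),\qquad \eta_z=\mathrm{Im}(ze^{-i\theta})+O(|z|^2).$$

By rotation we may take $z\in[0,1]$. Write $\psi_z=x_0+\sqrt2\sum_{j\ge1}x_j\cos j\theta$ with $\sum_jx_j^2=1$. Then

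$$\Lambda=\sqrt2\,zx_0x_1+z\sum_{j\ge1}x_jx_{j+1}-\sum_{j\ge1}j^2x_j^2\ \le\ \sqrt2\,zx_0x_1-\Big(1-\frac{z^2}{12}\Big)x_1^2 .$$

Here we used $zx_1x_2\le z^2x_1^2/12+3x_2^2$, and $zx_jx_{j+1}\le x_j^2+x_{j+1}^2$ for $j\ge2$.

Hence $\Lambda\le\Lambda_+$, the nonnegative root of $\Lambda_+(\Lambda_++1-z^2/12)=z^2/2$. Since $\Lambda_+\ge z^2/4$,

$$\Lambda(z)\le\frac{z^2/2}{1+z^2/6}\le\frac{z^2}2-\frac{z^4}{14}. \tag{14}$$

*Step 2: particles and holes.* Since $|a|\le\min(\rho,1-\rho)$, we can define

$$G_k^+=q\,\eta_{a/\rho}(qk/L),\qquad G_k^-=-q\,\eta_{-a/(1-\rho)}(qk/L),\qquad G=G^++G^-.$$

Then $G=W+O(|a|^2)$. Put $y_k=n_kG_k^+-(1-n_k)G_k^-$ and $C_j=[y_ky_{k+j}]$. Checking the four values of $(n_k,n_{k+1})$ gives

$$[\chi G^2]=[n(G^+)^2+(1-n)(G^-)^2]-C_1+O(1/L).$$

Summation by parts gives $[n'G]=-[n(G^+)']+[(1-n)(G^-)']+O(1/L)$. The equation for $\eta_z$ now yields

$$[n'G-\chi G^2]=q^2\sum_{\varrho\in\{\rho,\,1-\rho\}}\Big(\frac{|a|^2}\varrho-\varrho\,\Lambda\big(|a|/\varrho\big)\Big)+C_1+O(1/L).$$

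By (14), this implies

$$[n'G-\chi G^2]\ge K|a|^2+\frac{q^2}{14}|a|^4+C_1-\frac CL. \tag{15}$$

*Step 3: $C_1$ is almost nonnegative on average.* Let $M=\langle|a|^4\rangle^{1/2}$ and $\ell=\lceil\sqrt L\rceil$. For $1\le j<\ell$,

$$C_{j+1}-C_j=L^{-1}[n_k'G_ky_{k-j}]+O(|a|^2/L).$$

The field $H_k=G_ky_{k-j}$ is $O(|a|^2)$. It feels the exchange across bond $k$ only through $a$, so $\nabla H=O(L^{-2})$. By (12),

$$|\langle C_{j+1}-C_j\rangle|\le\frac CL\Big(M(1+I^{1/2})+\frac1L\Big).$$

The square of a block average is nonnegative:

$$0\le\Big[\Big(\frac1\ell\sum_{j=1}^\ell y_{k+j}\Big)^2\Big]=\frac{C_0}\ell+2\sum_{j=1}^{\ell-1}\frac{\ell-j}{\ell^2}\,C_j .$$

The weights on the right sum to one, and $C_0,C_1=O(|a|^2)$. Therefore

$$\langle C_1\rangle\ge-CL^{-1/2}M(1+I^{1/2})-\frac CL\ge-\frac{q^2}{28}M^2-\frac{C(1+I)}L .$$

Inserting this into (15) proves (13). ∎

### B. Entropy production

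**Lemma 3.** The density $f_t$ at time $t>0$ satisfies

$$\frac{dS}{dt}\le-2L\Big((1-C/L)\,I-\kappa K\langle|a|^2\rangle\Big)+C. \tag{16}$$

If $f$ is stationary and $1\le p\le2$, the state $f^{(p)}=f^p/\mathbb E_0f^p$ satisfies

$$I\le p\kappa K\langle|a|^2\rangle+C/L. \tag{17}$$

*Proof.* For any density $f$, the three terms of (2) contribute to $\mathbb E_0\mathcal Lf$ as follows.

- The first contributes zero.
- The second gives $-\frac L2\sum_k\langle d_k(2E_k+\nabla_kE_k)\rangle=L\langle[n'E]\rangle+O(1)$.
- The third is $O(I^{1/2})$, by the Cauchy–Schwarz inequality.

The drive drops out because $[n']=0$, while $[n'W]=2K|a|^2+O(1/L)$. Thus

$$\mathbb E_0\mathcal Lf\le2L\kappa K\langle|a|^2\rangle+C(1+I). \tag{18}$$

For $v,w>0$, write $v\ln(w/v)=w-v-D(v,w)$. Then $D\ge0$, and

$$D(v,w)+D(w,v)=(w-v)\ln(w/v)\ge4(\sqrt w-\sqrt v)^2.$$

The factor in parentheses in (2) is at least $1-C/L$. Symmetrizing over each exchange gives

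$$\frac{dS}{dt}=\mathbb E_0(f_t\mathcal L\ln f_t)\le\mathbb E_0\mathcal Lf_t-2L(1-C/L)I,$$

and (16) follows from (18).

For $p>1$, write $v(w^{p-1}-v^{p-1})=\frac{p-1}p(w^p-v^p)-D_p(v,w)$. Young's inequality gives $D_p\ge0$, and the Stroock–Varopoulos inequality gives

$$D_p(v,w)+D_p(w,v)=(w-v)(w^{p-1}-v^{p-1})\ge\frac{4(p-1)}{p^2}\big(w^{p/2}-v^{p/2}\big)^2 .$$

Stationarity implies $\mathbb E_0(f\mathcal Lf^{p-1})=0$. Hence $2L(1-C/L)I(f^{(p)})\le p\,\mathbb E_0\mathcal Lf^{(p)}$. With (18) this shows that $I$ is bounded, and then gives (17). The case $p=1$ follows by continuity. ∎

### C. Steady-state bounds

Combining (13) and (17), the state $f^{(p)}$ satisfies

$$c\langle|a|^4\rangle+(1-p\kappa)K\langle|a|^2\rangle\le C/L. \tag{19}$$

For $p=1$ this proves Theorem 3(i), since $\langle|a|^2\rangle\le\langle|a|^4\rangle^{1/2}$.

In the window (3), take $1\le p\le p_*=1+L^{-1/2}$. Equations (19), (17) and (9) give in turn

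$$\langle|a|^4\rangle\le C/L,\qquad I\le CL^{-1/2},\qquad S(f^{(p)})\le C\sqrt L.$$

We now use the identity underlying Herbst's argument, $\partial_p\ln\|f\|_p=S(f^{(p)})/p^2$, where $\|f\|_p^p=\mathbb E_0f^p$. Integrating it gives $\|f\|_{p_*}\le C$.

By Hoeffding's inequality for sampling without replacement, the event $|a|>R$ has uniform probability at most $4e^{-cLR^2}$. Hölder's inequality then gives, in the steady state,

$$\mathrm{Prob}\big(L^{1/4}|a|>R\big)\le Ce^{-cR^2}. \tag{20}$$

For fixed $\kappa<1$, choose instead a fixed $p_*\in(1,2]$ with $p_*\kappa<1$. The same steps give $I\le C/L$, $S\le C$, and (20) with $L^{1/2}$ in place of $L^{1/4}$.

## IV. Microscopic derivation of the amplitude equation

Let $b=[e^2u]$ and $X_j=[e^j\xi]$, where $e^j$ denotes the field $e_k^j$. Applying (2) and summing by parts gives

$$\mathcal La=\tfrac12q^2(\kappa-1)a+iq\epsilon X_1+\kappa K(aX_0-a^*X_2)+O(1/L), \tag{21}$$

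$$\mathcal Lb=-2q^2b+2iq\epsilon X_2+2\kappa K(aX_1-a^*X_3)+O(1/L). \tag{22}$$

Let $A=\Omega a$ with $\Omega\in\mathbb C$, and write $\partial=\partial/\partial A$ and $\partial^*=\partial/\partial A^*$. For real $\varphi\in C_c^\infty(\mathbb C)$, Taylor expansion gives

$$\mathcal L\varphi(A)=2\,\mathrm{Re}(\Omega\,\partial\varphi\,\mathcal La)+\frac{q^2\sigma|\Omega|^2}L\,\partial\partial^*\varphi+O\Big(\frac{|\Omega|^2}L\big(|X_0|+|X_2|+L^{-1}\big)+\frac{|\Omega|^3}{L^3}\Big). \tag{23}$$

The task is to express the $X_j$ in terms of $a$.

### A. Control of the stable modes

Assume the hypotheses of Theorem 1, and set $\Omega=L^{1/4}e^{-i\omega t}$. Equations (13) and (16) give

$$\frac{dS}{dt}\le2L\big\langle(\kappa-1)K|a|^2-c|a|^4\big\rangle+C\le C .$$

For fixed $T>0$, it follows that $S(f_t)\le C\sqrt L$ for $t\le T\sqrt L$. By (10), at each such time, $\hat u_r$ and $\hat\xi_r$ have mean square $O(L^{-1/2})$.

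In this subsection and the next, $\langle\cdot\rangle$ and $I$ include a uniform average over $0\le t\le T\sqrt L$, and fields may depend on $t$. Lemmas 1 and 2 remain valid under this average. Integrating (16) gives $I\le\kappa K\langle|a|^2\rangle+C/L$. Comparison with (13) then yields

$$\langle|a|^4\rangle\le C/L,\qquad I-\mathcal J(\tilde G)\le C/L. \tag{24}$$

So $\tilde G$ nearly saturates (11). Apply (11) to $\tilde G+\vartheta\tilde H$ and optimize over the real number $\vartheta$. Removing the tildes as in Lemma 1, we obtain

$$|\langle[(n'-2\chi G)H]\rangle|\le CL^{-1/2}\|H\|+CL\|\nabla H\| .$$

Split $u=v+w$, where $v=ae^*+a^*e$ is the critical harmonic. We have $v'=2\sigma W+O(|a|/L)$, and $\|G-W\|\le CL^{-1/2}$ by (24). Hence, for every field $H$,

$$|\langle[(w'-2\xi W)H]\rangle|\le CL^{-1/2}\|H\|+CL\|\nabla H\|. \tag{25}$$

We call a weight $\Phi(t,\mathbf n)$ *admissible* if $|\Phi|\le C$, $|\nabla_k\Phi|\le CL^{-7/4}$, and $\Phi=0$ for $|A|>C$. We write $F\simeq F'$ if $\langle\Phi(F-F')\rangle=O(L^{-7/8}\ln L)$ for every admissible $\Phi$.

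**Lemma 4.** Uniformly in $r$,

$$\langle|\hat w_r|^2\rangle\le CL^{-3/4}. \tag{26}$$

Moreover, for each fixed $j$,

$$R_j:=[e_k^jw_kw_{k+1}]\simeq0. \tag{27}$$

*Proof.* We have $\hat w_0=\hat w_{\pm m}=0$. For any other mode, let $\ell_r=L|e^{2\pi ir/L}-1|\ge4$, and take $H_k=\hat w_r^*e^{2\pi irk/L}$ in (25). Then

$$|\langle[w'H]\rangle|=\ell_r\|H\|^2,\qquad L\|\nabla H\|\le\ell_r/L,\qquad |[\xi WH]|\le C|a||\hat w_r|\big(|\hat\xi_{r+m}|+|\hat\xi_{r-m}|\big).$$

Since $|\hat\xi_r|\le1$, we have $\langle|a|^2|\hat\xi_r|^2\rangle\le\langle|a|^4\rangle^{1/2}\langle|\hat\xi_r|^2\rangle^{1/2}\le CL^{-3/4}$. Therefore

$$\ell_r\|H\|^2\le CL^{-3/8}\|H\|+C\ell_r/L,$$

which proves (26).

Next, $[w]=0$ implies the identity

$$w_{k+1}+\frac{w_k}{L-1}=\sum_{l=1}^{L-2}\Big(1-\frac l{L-1}\Big)(w_{k+l}-w_{k+l+1}).$$

Consequently

$$R_j=-[w'H]+O(1/L),\qquad H_k=\frac1L\sum_{l=1}^{L-2}\Big(1-\frac l{L-1}\Big)e_{k-l}^jw_{k-l}. \tag{28}$$

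The sum defining $H_k$ omits the sites $k$ and $k+1$, so $\nabla H=O(L^{-2})$. It is a convolution with a kernel of bounded variation, so $|\hat H_r|\le C|\hat w_{r+jm}|/(1+|r|)$ for $|r|\le L/2$.

By (26) and Parseval's identity, $\|H\|\le CL^{-3/8}$. Since $|a|\le CL^{-1/4}$ on the support of $\Phi$, we also have

$$\langle|\Phi\,[\xi WH]|\rangle\le CL^{-1/4}\sum_{|r|\le L/2}\frac{L^{-1/4}L^{-3/8}}{1+|r|}\le CL^{-7/8}\ln L .$$

Finally, $L\|\nabla(\Phi H)\|\le C/L$. Applying (25) to $\Phi H$ proves (27). ∎

### B. Elimination of the second harmonic

We have $\xi_k=\frac12\sigma'(u_k+u_{k+1})-u_ku_{k+1}$. Substituting $u=v+w$ and using (27) gives

$$\begin{aligned}X_0&\simeq-2|a|^2, & X_1&\simeq\sigma'a-2a^*b,\\ X_2&\simeq\sigma'b-a^2-2a^*\hat w_{3m},\quad & X_3&\simeq\sigma'\hat w_{3m}-2ab-2a^*\hat w_{4m}.\end{aligned}$$

An admissible weight multiplied by $a$ or $a^*$ is admissible, and $b=\hat w_{2m}$ obeys (26). Equations (21) and (22) therefore become

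$$\mathcal La-i\omega a\simeq\tfrac12q^2(\kappa-1)a-K|a|^2a-(K\sigma'+2iq\epsilon)\,a^*b, \tag{29}$$

$$\big\langle\Phi\big(\mathcal Lb-2i\omega b+2q^2(b-Ba^2)\big)\big\rangle=O(L^{-5/8}),\qquad B=\frac{K\sigma'-iq\epsilon}{q^2}. \tag{30}$$

Fix $\psi\in C_c^\infty(\mathbb C)$ and $\tau\le T$, and let $\mathbf 1$ be the indicator of $t\le\tau\sqrt L$. Consider $\Psi=\psi(A)e^{-2i\omega t}b$. At each time the mean of $|\Psi|$ is $O(L^{-1/4})$, so Dynkin's formula gives $\langle\mathbf 1(\partial_t+\mathcal L)\Psi\rangle=O(L^{-3/4})$.

On the other hand, $\nabla_k\psi=O(L^{-7/4})$ and $\nabla_kb=O(L^{-2})$, so

$$(\partial_t+\mathcal L)\Psi=\psi e^{-2i\omega t}(\mathcal Lb-2i\omega b)+e^{-2i\omega t}b\,(\partial_t+\mathcal L)\psi+O(L^{-3/4}).$$

The weights $b\,\partial\psi$ and $b\,\partial^*\psi$ are admissible. By (23), (26) and (29), the average of the second term is at most

$$C\big(L^{-5/8}\ln L+L^{-1/2}\langle|b|\rangle+\langle|b|^2\rangle\big)=O(L^{-5/8}\ln L).$$

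Equation (30) now shows that $b$ is slaved to $a$:

$$\big\langle\mathbf 1\,\psi(A)e^{-2i\omega t}(b-Ba^2)\big\rangle=O(L^{-5/8}\ln L). \tag{31}$$

Let $\mu^L_\tau$ be the law of $A$ at time $\tau\sqrt L$. Apply Dynkin's formula to $\varphi(A)$, and use (23), (29), and (31) with $\psi=A^*\partial\varphi$. Uniformly for $\tau\le T$, we obtain

$$\mu_\tau^L(\varphi)-\mu_0^L(\varphi)=\int_0^\tau\mu_{\tau'}^L(\mathcal A\varphi)\,d\tau'+O(L^{-1/8}\ln L), \tag{32}$$

where

$$\mathcal A\varphi=2\,\mathrm{Re}\Big(\big(\tfrac12q^2\zeta-g|A|^2\big)A\,\partial\varphi\Big)+q^2\sigma\,\partial\partial^*\varphi .$$

Using $\sigma'^2=1-4\sigma$, the cubic coefficient is

$$g=K+(K\sigma'+2iq\epsilon)B=\frac{q^2h^2}\sigma(1+i\alpha).$$

The substitutions $Y=(h/\sigma)^{1/2}A$ and $s=q^2h\tau$ turn $\mathcal A$ into the generator of (6).

### C. Passage to the limit

*Proof of Theorem 1.* The laws $\mu_\tau^L$ have bounded second moments, and (32) makes them asymptotically equicontinuous in $\tau$. Every subsequence thus has a further subsequence converging for all $\tau\le T$. The limit $\mu_\tau$ is a weakly continuous solution of the Fokker–Planck equation of $\mathcal A$. By (24), it satisfies $\int_0^T\mu_\tau(|A|^4)\,d\tau<\infty$.

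The superposition principle [15, Theorem 2.5] states that a weakly continuous probability solution, against which the coefficients are integrable in space and time, consists of the marginals of a solution of the martingale problem. Equation (6) has locally Lipschitz coefficients and does not explode, since its radial drift is confining. That solution is therefore unique, which identifies the one-time limits.

For several times we use induction. Reweight the process by a product of continuous functions of $A$ at earlier times, each bounded above and away from zero. At the last of these times the new density is at most $Cf_t$, so its entropy is still $O(\sqrt L)$. Its $A$-marginal converges by the induction hypothesis. The Markov property and the one-time result then extend the convergence to the next time. ∎

*Proof of Theorem 2.* Section III C gives $S\le C\sqrt L$ and tightness of $Y_0^L$. The unique steady state is translation invariant, and a shift by one site multiplies $z_m$ by $e^{iq/L}$. So every limit law is rotation invariant. Along a convergent subsequence, $Y_s^L$ then has the same limit law for all $s$. By Theorem 1, this law is invariant for (6).

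The noise in (6) is nondegenerate, so there is at most one invariant law. The drift equals $\frac14\nabla\ln P_x-i\alpha|Y|^2Y$ and the diffusion operator is $\frac14\Delta$. The term containing $\alpha$ is divergence free and tangent to the level sets of $P_x$. Hence $P_x$ is the invariant law. Convergence of all moments follows from (20). ∎

*Proof of Theorem 3(ii).* Take $\Omega=\sqrt L$ and average in the steady state, where $I\le C/L$ and $S\le C$. By (10), all $\hat u_r$ and $\hat\xi_r$ have mean square $O(\ln L/L)$.

Identity (28) also holds with $u$ in place of $w$. It gives $X_1=\sigma'a+[n'H]+O(1/L)$, with $\nabla H=0$ and $\|H\|^2\le C\ln L/L$. Since $\nabla_k\partial\varphi=O(L^{-3/2})$, inequality (12) gives $\langle\partial\varphi\,[n'H]\rangle=O(L^{-1}\sqrt{\ln L})$. The terms $aX_0$ and $a^*X_2$ in (21) obey the same bound.

The identity $\langle\mathcal L\varphi\rangle=0$ and (23) then show that every limit law of $A$ solves the stationary Fokker–Planck equation of

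$$dA=\big(i\omega-\tfrac12q^2(1-\kappa)\big)A\,dt+q\sqrt\sigma\,dZ .$$

By the same uniqueness argument, this law is the isotropic Gaussian with $\langle|A|^2\rangle=\sigma/(1-\kappa)$. The tail bound at the end of Sec. III C gives convergence of moments. Dividing $A$ by $\rho$ completes the proof. ∎

## V. Scaling functions and universality class

The moments of $|Y|$ under (7) are

$$M_j(x)=\frac{\int_0^\infty y^{j/2}e^{xy-y^2}\,dy}{\int_0^\infty e^{xy-y^2}\,dy}.$$

Integration by parts gives

$$M_2=\frac x2+\frac{e^{-x^2/4}}{\sqrt\pi\,\mathrm{erfc}(-x/2)},\qquad M_4=\frac{1+xM_2}2 .$$

The observables measured in [6] are the order parameter, the susceptibility $\langle\Delta|z_m|^2\rangle=L\,\mathrm{Var}|z_m|$, and the Binder cumulant $U_4=1-\langle|z_m|^4\rangle/(3\langle|z_m|^2\rangle^2)$. With $x=\sqrt L\,(\lambda/\lambda_c-1)/h$ held fixed, Theorem 2 gives

$$\begin{aligned}L^{1/4}\langle|z_m|\rangle&\to z_0M_1(x),\\ L^{-1/2}\langle\Delta|z_m|^2\rangle&\to z_0^2\big(M_2(x)-M_1(x)^2\big),\\ U_4&\to1-\frac{1+xM_2(x)}{6M_2(x)^2}.\end{aligned} \tag{33}$$

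These are the scaling forms assumed in [6], with $1/\nu=1/2$, $\beta/\nu=1/4$ and $\gamma/\nu=1/2$. They contain no adjustable constant. The order $m$ enters $h$ and $z_0$ only through $\epsilon/m$, which explains why the curves for different $m$ coincide when $\epsilon\propto m$.

At the critical point, $M_j(0)=\Gamma\big(\frac{j+2}4\big)/\sqrt\pi$. For all $\rho$, $\epsilon$ and $m$ we therefore have

$$U_4(\lambda_c)\to1-\frac\pi6\approx0.476 .$$

For the parameters of [6], $\rho=1/3$ and $\epsilon=2.5m$, Eq. (4) gives $h\approx0.834$, $z_0\approx1.549$ and $\alpha\approx0.095$. At threshold, $\langle|z_m|\rangle\approx1.07\,L^{-1/4}$ and $\langle\Delta|z_m|^2\rangle\approx0.207\,L^{1/2}$.

The susceptibility was observed in [6] to peak slightly above $\lambda_c$, and exclusion was suggested as the cause. From $dM_j/dx=M_{j+2}-M_jM_2$ we find

$$\frac{d}{dx}\big(M_2-M_1^2\big)\Big|_{x=0}=\frac12-\frac1\pi-\frac1{\sqrt2}+\frac{2\,\Gamma(3/4)^2}{\pi^{3/2}}\approx0.014>0 .$$

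The limiting susceptibility is thus still rising at threshold. This is a property of the universal law (7) and does not require exclusion.

For any fixed $\lambda<\lambda_c$, Theorem 3(ii) gives

$$\lim_{L\to\infty}\langle\Delta|z_m|^2\rangle=\Big(1-\frac\pi4\Big)\frac{1-\rho}{\rho\,(1-\lambda/\lambda_c)} .$$

So $\gamma=1$ also holds in the thermodynamic limit, with an amplitude independent of the drive. Moreover, $z_m$ vanishes in this limit for all $\lambda\le\lambda_c$, by (8). No discontinuous onset of packing order can precede the linear instability, however strong the drive.

Theorems 1 and 2 also determine the critical oscillations. In the steady state, with $s=q^2ht/\sqrt L$ fixed,

$$\langle z_m(t)z_m^*(0)\rangle=z_0^2L^{-1/2}e^{i\omega t}\big(\langle Y_sY_0^*\rangle+o(1)\big), \tag{34}$$

where $Y$ is the stationary solution of (6). Its correlation function tends to zero as $s\to\infty$, by ergodicity and rotation invariance. The oscillations thus remain coherent for a microscopic time of order $L^{5/2}$. When $\omega\neq0$, this amounts to a number of periods of order $\sqrt L$.

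## VI. Discussion

We have shown that the critical region of the TCLG is governed by a single noisy oscillator, whose coefficients follow from the microscopic rates. The exponents found numerically in [6] are exact, and the static scaling functions are given by (33) for all parameters.

The result also sharpens the link with synchronization. The law (7) is that of a two-component mean-field order parameter. The value $\nu=2$ matches the Kuramoto model with thermal noise [16], whereas the noiseless model with randomly drawn frequencies has $\bar\nu=5/2$ [17]. The drive affects the static scaling functions only through the scale $h$. The dynamics contains a second parameter, $\alpha$, which couples the phase velocity to amplitude fluctuations. It vanishes only at zero drive or at half filling.

Our results cover the homogeneous phase and the whole critical window. For fixed $\lambda>\lambda_c$ we have proved only the upper bound (8). A microscopic proof of the traveling-wave state in that regime, and of the damping rate of its oscillations, remains open. It would also be interesting to extend Lemma 2 to other transport coefficients, for which the transition can become discontinuous [4].
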